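# Credible, Truthful, and Two-Round Optimal Auctions for All Vanishing Tails via Signed Commitments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A revenue-maximizing seller has one item and reaches each buyer over a private channel. Ferreira and Weinberg use commitments and fines to build a two-round auction that is optimal, strategyproof, and credible when values are MHR. Later two-round results reach $\alpha$-strongly regular values by assuming public broadcast.

We ask each buyer to sign the list of commitments he is shown. With suitable fines, this gives exact credibility in two rounds, without broadcast, whenever values are independent and satisfy $x\Pr[v\ge x]\to0$. This includes every distribution with finite mean, regular or not.

The tail condition is exact. For any distribution that violates it, no optimal two-round protocol that handles dropouts through fixed fines is $\varepsilon$-credible for any $\varepsilon<1$. We also determine when Myerson's auction can be made credible with a fine that does not grow with the number of buyers.

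## 1 Introduction

An auction is *credible* if the seller cannot gain by a deviation that no buyer detects. Akbarpour and Li [AL20] introduced this notion and showed that, without cryptography, an optimal auction that is both credible and strategyproof must be an ascending auction.

Ferreira and Weinberg [FW20] bring the number of rounds down to two with the Deferred Revelation Auction (DRA). Buyers commit to bids and then open them. A buyer who does not open is deleted and pays the winner a fine that was fixed before any bid was opened. Their main theorem is that DRA is credible for MHR distributions. For unbounded $\alpha$-strongly regular distributions they obtain $\varepsilon$-credibility, and they prove that no fine removes the $\varepsilon$. Chitra, Ferreira and Kulkarni [CFK24] remove it by adding a broadcast channel.

We determine exactly which distributions admit an auction of this kind, in the original private-channel model. Say that a distribution has a **vanishing tail** if $x\Pr[v\ge x]\to 0$ as $x\to\infty$. Informally, our results are:

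- When all distributions have vanishing tails, there is an optimal, strategyproof, credible, two-round auction with fixed fines (Theorem 3.4). The distributions may be non-identical, irregular, discrete, or of infinite mean.
- For every distribution without a vanishing tail, every optimal two-round auction with fixed fines lets a cheating seller earn arbitrarily large revenue from one buyer (Theorem 3.5).
- For an $\alpha$-strongly regular buyer with reserve $r$, the fine $\alpha^{-1/\alpha}(r+c)$ suffices, where $c$ bounds the revenue available from the other buyers (Theorem 3.4). For $n$ Pareto buyers this has order $n^{1-\alpha}$, and no two-round auction does better (Proposition 3.7).
- For Myerson's auction with i.i.d. buyers, the least fine that works for all $n$ is the largest information rent of the distribution (Theorem 3.6). For MHR distributions this is at most the fine in [FW20].

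### 1.1 Brief Technical Overview

In DRA, the seller can open some bids before choosing which fake bids to show the remaining buyers. Once she has seen a huge bid, any fixed fine is negligible. In our auction, an opened bid counts in buyer $i$'s view only if its owner signed the same list as $i$. A seller who sends different lists therefore splits the buyers into separate auctions, and she has only one item for all of them.

She can still query buyers one at a time, choose each list adaptively, and return later to a buyer she passed over. We analyze this process one step at a time. If the current buyer beats every fake bid on his list, the item is owed to someone holding that list, and Myerson's lemma bounds the revenue. Otherwise, she can sell to him only by paying a fine. We set the fine so that this option is worth no more than the buyer's marginal contribution to the optimal revenue. The resulting inequalities telescope.

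### 1.2 Related Work

The model, the commit-and-reveal format, and the fine paid to the winner come from [FW20]. So does the case distinction on whether some buyer beats the fake bids. Essaidi, Ferreira and Weinberg [EFW22] handle i.i.d. values with a finite monopoly price in a constant *expected* number of rounds, with no worst-case bound. The two-round theorem of [CFK24] assumes broadcast and i.i.d. $\alpha$-strongly regular values. Ganesh and Zhang [GZ25] extend it to non-identical values and matroids using a public ledger. They also show that the fine of [FW20] cannot be lowered for DRA on the MHR class.

Signing a list of fresh keys, so that a man in the middle can only partition the parties, is a technique of Barak, Canetti, Lindell, Pass and Rabin [BCLPR05]. Our contribution is the incentive analysis of the resulting auction. Our impossibility result combines the equal-revenue example of [FW20] with the residual-function attack from secure computation [HLP11].

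### 1.3 Roadmap

Section 2 fixes the model. Section 3 defines the auction and states the results. Section 4 proves the impossibility theorem, and Section 5 proves the main theorem. Section 6 gives an extension and the remaining bounds on fines. Two calculations are deferred to the appendix.

## 2 Preliminaries

### 2.1 Auctions

We use the model of [FW20]. Buyer $i\in[n]$ has a value $v_i\ge0$ drawn independently from $D_i$. We write $D=\times_iD_i$ and let $\mathrm{Rev}(D)$ be the optimal expected revenue. Throughout, $0<\mathrm{Rev}(D_i)<\infty$. The seller knows $n$ and $D$, while buyer $i$ knows only $v_i$ and $D_i$. A buyer is *bounded* or *unbounded* according to the support of his distribution.

In a round, each buyer sends the seller a private message and receives a private reply. A dishonest seller may schedule these conversations in any order. She may also invent buyers, order the buyers as she likes, and misreport other buyers' distributions. We call a reported distribution a *label*.

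An auction is *strategyproof* if truthful play is an ex-post Nash equilibrium. A deviation is *safe* if, with probability one, each buyer's messages and outcome could have come from an honest seller facing some set of other buyers.

Credibility would be easy to obtain by cancelling the sale whenever someone drops out. This is rejected in [FW20], since any participant could then block the auction. The following definition isolates how DRA treats dropouts.

**Definition 2.1 (Two-round auction with fixed fines).** This is a two-round protocol with the following property. For each tuple of labels $(D_1,\dots,D_n)$ there is a number $K(D_1,\dots,D_n)<\infty$, and for each $S\subseteq[n]$ there is a revenue-optimal mechanism for the buyers in $S$. This mechanism is strategyproof and individually rational, has nonnegative payments, and may be randomized. Suppose everyone is honest, except that buyers outside $S$ are silent in round two. Then:

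- the allocation and the payments to the seller are those of the mechanism for $S$;
- the only other transfers are forfeits, of at most $K(D_1,\dots,D_n)$ from each silent buyer.

The messages may use any cryptography, and forfeits may go to anyone or be burnt. The definition excludes forfeits that grow without bound in the bids. It also excludes forcing open a silent buyer's bid, as timed commitments do [BN00].

### 2.2 Computational Assumptions and Basic Cryptography

As in [FW20], $\mathrm{Commit}$ is perfectly hiding, computationally binding, and non-malleable. We also use digital signatures. These need no further hardness assumption, since commitments imply one-way functions [IL89], which imply signatures [Rom90].

We idealize the primitives as [FW20] do, treating bids as real numbers and ignoring events of negligible probability. A deviation is *reasonable* if:

- the seller opens a commitment only to the message from which its creator explicitly computed it;
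- the seller presents a signature under a real buyer's key only on a message that this buyer signed.

The first condition is that of [FW20], and the second is its counterpart for signatures.

An auction is *(computationally) credible* if, against truthful buyers, no safe and reasonable deviation has higher expected revenue than honesty. It is *$\varepsilon$-credible* if honesty earns at least a $(1-\varepsilon)$ fraction of the revenue of every such deviation.

### 2.3 Virtual Values

We need ironed virtual values [Mye81] without assuming a density; see [MS10] for a general treatment. Let $D_0$ have a vanishing tail, and write $q(x)=\Pr[v\ge x]$. For $t\ge0$ below the top of the support, let $p(t)$ maximize $(p-t)q(p)$. For all other $t\ge 0$, set $p(t)=\infty$. The **score** of a bid $b$ is
$$\psi(b)=\sup\{t\ge0:p(t)\le b\},\qquad \sup\emptyset=0 .$$
This is the positive part of the ironed virtual value. An *up-set* is an upward-closed subset of $[0,\infty)$. The following standard facts are proved in Appendix A.

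**Lemma 2.2.** The score is nondecreasing and satisfies $\psi(b)\le b$. If $D_0$ is unbounded, then $\Pr[\psi(v)>t]>0$ for every $t$. Every nonempty up-set $U$ satisfies
$$(\inf U)\Pr[v\in U]\le \mathbb E[\psi(v)I(v\in U)],$$
with equality if $U=\{\psi>t\}$ for some $t\ge0$, or $U=\{\psi\ge t\}$ for some $t>0$.

Rank buyers by score, breaking ties in favor of the earlier position. *Myerson's auction* sells to the top-ranked buyer if his score is positive, and charges him the infimum of his winning bids. It is strategyproof and optimal. For a set $S$ of buyers, write $\Psi(S)=\max_{i\in S}\psi_i(v_i)$, with $\Psi(\emptyset)=0$. The optimal revenue from $S$ is $\mathrm{Rev}(S)=\mathbb E[\Psi(S)]$.

A distribution with CDF $F$ and a positive density on an interval is *$\alpha$-strongly regular* if $\varphi(x)=x-(1-F(x))/F'(x)$ satisfies $\varphi(y)-\varphi(x)\ge\alpha(y-x)$ for $y\ge x$. We take $\alpha\in(0,1]$, and *MHR* means $\alpha=1$. These distributions have vanishing tails [FW20]. They satisfy $\psi(v)=\varphi(v)^+$ almost surely, so with $r=r(D_0)$ the monopoly reserve,
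$$\psi(v)\ge\alpha(v-r)\quad\text{almost surely.}\tag{1}$$

Finally, let $\ell(v)=\inf\{b:\psi(b)\ge\psi(v)\}$. A winner with value $v$ never pays more than $\ell(v)$. The **largest information rent** of $D_0$ is
$$\kappa(D_0)=\operatorname*{ess\,sup}_{v:\ \psi(v)>0}\big(\ell(v)-\psi(v)\big).$$
When $\varphi$ is strictly increasing, this is the essential supremum of the inverse hazard rate above the reserve. By (1), $\kappa(D_0)\le r(D_0)$ for MHR distributions.

## 3 Signed Deferred Revelation Auction

**Definition 3.1 (Signed Deferred Revelation Auction).** Let $f(L,i)\ge0$ be a fine that depends only on the labels in a list $L$ and the position of buyer $i$. The auction $\mathrm{SDRA}(f)$ runs as follows.

*First round.*
- Buyer $i$ generates a fresh signing key with verification key $vk_i$. He sends $vk_i$ and a commitment $\mathrm{com}_i$ to the pair $(b_i,vk_i)$. His *entry* is $e_i=(vk_i,\mathrm{com}_i,D_i)$.
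- The seller sends the list $L=(e_1,\dots,e_n)$ to every buyer.

*Second round.*
- Buyer $i$ checks that $L$ contains $e_i$ and no other entry with key $vk_i$. He sends the opening of $\mathrm{com}_i$ and his signature on $L$.
- The seller forwards all openings and signatures.

*Resolution.*
- An entry is *valid* if it comes with a correct opening that contains its key, and a signature on $L$ under that key.
- Myerson's auction is run on the valid entries.
- If there is a winner $w$, the owner of each invalid entry pays him $f(L,w)$.

Apart from the signatures, SDRA differs from DRA in letting the fine depend on all the labels. When only one label $D_0$ is allowed, the fine has the form $f(n,D_0)$ used in [FW20].

**Observation 3.2.** For every $f$, $\mathrm{SDRA}(f)$ is a two-round auction with fixed fines. It is optimal, strategyproof, and individually rational.

*Proof.* It runs Myerson's auction on the buyers who finish. If the others are truthful, a buyer receives no fine. An invalid entry then gives him utility at most zero, and a valid one gives him the outcome of Myerson's auction at his bid. ∎

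Call an entry of a list *real* if it equals $e_j$ for a real buyer $j$. Call it *fake* if its key belongs to no real buyer and the seller herself computed its commitment from a bid and that key. She knows the bid of each fake entry when she sends the list.

**Observation 3.3.** Under a safe, reasonable deviation, an entry that is valid in the view of a recipient of $L$ is either fake, or the real entry of a recipient of $L$.

*Proof.* If its key is $vk_j$ for a real buyer $j$, then $j$ signed $L$. So $j$ received $L$, and by his check the entry is $e_j$. Otherwise its commitment opens to a message containing a key of no real buyer. No real buyer computed such a commitment, so the seller did. ∎

We now state the main result. Given $H\ge0$, define
$$c(L,i)=H+\mathrm{Rev}(\text{labels of the entries of }L\text{ other than }e_i).$$

**Theorem 3.4.** For every $H\ge0$ there is a fine function $f$ with the following property. $\mathrm{SDRA}(f)$ is optimal, strategyproof, and computationally credible on every instance in which each $D_i$ has a vanishing tail and is either unbounded or supported on $[0,H]$. Moreover:

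1. $f(L,i)$ depends only on $D_i$, $c(L,i)$ and $|L|$.
2. If $D_i$ has finite mean, it depends only on $D_i$ and $c(L,i)$.
3. If $D_i$ is $\alpha$-strongly regular, one may take $f(L,i)=\alpha^{-1/\alpha}\big(r(D_i)+c(L,i)\big)$.

Every instance with vanishing tails is covered by some $H$. The single choice $H=0$ covers all such instances with unbounded buyers. The converse holds for each distribution separately.

**Theorem 3.5.** Suppose $D_0$ does not have a vanishing tail. In any two-round auction with fixed fines for the instances $D_0^n$, $n\ge1$, safe and reasonable deviations against a single buyer earn arbitrarily large expected revenue. In particular, the auction is not $\varepsilon$-credible for any $\varepsilon<1$.

So **a credible, strategyproof, optimal two-round auction with fixed fines exists for i.i.d. buyers from $D_0$ if and only if $x\Pr[v\ge x]\to0$.**

The fines in Theorem 3.4 depend on the competition and on $H$. The next theorem says when each dependence can be avoided.

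**Theorem 3.6.** Consider distributions with vanishing tails, and two-round auctions with fixed fines whose mechanism for every $S$ is Myerson's auction.

(a) $\mathrm{SDRA}(f)$ is credible whenever $f(L,i)\ge\kappa(D_i)$ for all $L$ and $i$.

(b) Any such auction that is credible on $D_0^n$ for all $n$ has $\liminf_nK(D_0^n)\ge\kappa(D_0)$.

(c) Let $\mathcal C$ be a class of distributions closed under positive scaling. A single such auction can be credible on all instances from $\mathcal C$ if and only if every member of $\mathcal C$ is unbounded or every member has $\kappa<\infty$.

**Proposition 3.7.** Let $\alpha\in(0,1)$, and let $D_0$ be the $\alpha$-strongly regular distribution with $q(x)=x^{-1/(1-\alpha)}$ for $x\ge1$. On lists of $n+1$ entries labeled $D_0$, the fine of Theorem 3.4 with $H=0$ is at most $\alpha^{-1/\alpha}(1+n^{1-\alpha})$. Every two-round auction with fixed fines that is credible on $D_0^n$, where $n\ge3$, has
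$$K(D_0^{n+1})\ge\tfrac19(1-2^{\alpha-1})\,n^{1-\alpha}.$$

## 4 No Two-Round Auction Handles Non-Vanishing Tails

This section proves Theorem 3.5. Let $\lambda=\limsup_{x\to\infty}xq(x)$, so that $0<\lambda\le\mathrm{Rev}(D_0)$. We first show that, in any optimal mechanism, a buyer facing a very strong rival still pays at least $\lambda$ in expectation, and that this revenue comes from ever rarer values. The seller can then collect it many times over.

**Lemma 4.1.** Let $p_1(v,y)$ be buyer 1's expected payment at values $(v,y)$ in an optimal mechanism for $D_0^2$, as in Definition 2.1. There are $y_k\to\infty$ in the support of $D_0$ such that $\mathbb E_v[p_1(v,y_k)]\ge\lambda$ for all $k$, and $p_1(v,y_k)\to0$ for almost every $v$.

*Proof.* Let $x_1,x_2$ be the allocation probabilities, and let $z\to\infty$ along a sequence with $zq(z)\to\lambda$. Suppose we exclude one buyer whenever the other's value is at least $z$. This preserves strategyproofness and individual rationality, and costs at most $q(z)\mathrm{Rev}(D_0)=o(1)$. We use this twice.

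First, suppose $\mathbb E_v[p_1(v,y)]\le\lambda-\delta$ for some $\delta>0$ and all $y$ in a set $Y$ of positive probability. Exclude buyer 2 when $v_1\ge z$. When $v_2\in Y$, replace buyer 1's menu by the posted price $z$. The new mechanism is feasible and gains at least $\delta\Pr[Y]-o(1)$, contradicting optimality. So $\mathbb E_v[p_1(v,y)]\ge\lambda$ for almost every $y$. Since $D_0$ is unbounded, we can choose $y_k\to\infty$ among these $y$.

Second, suppose $\sup_yx_2(v,y)\le1-\delta$ for some $\delta>0$ and all $v$ in a set $Y$ of positive probability. Exclude buyer 1 when $v_2\ge z$. When $v_1\in Y$, let buyer 2 buy an additional probability $\delta$ for an additional expected payment $\delta z$. This is feasible and strategyproof, and gains at least $\delta\lambda\Pr[Y]-o(1)$. This again contradicts optimality.

Since $x_2(v,\cdot)$ is nondecreasing, $x_2(v,y_k)\to1$ for almost every $v$. Individual rationality now gives $0\le p_1(v,y_k)\le v\,(1-x_2(v,y_k))\to0$. ∎

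*Proof of Theorem 3.5.* The seller places the real buyer, whose value is $v$, ahead of $m$ fake buyers labeled $D_0$. Let $K=K(D_0^{m+1})$. Let $p^j(v,y)$ be the real buyer's expected payment when only he and fake buyer $j$ finish, and the latter has value $y$.

Choose the fake values $y_1,\dots,y_m$ in order. Set $Z_0=0$ and $Z_j=\max\{Z_{j-1},\,p^j(v,y_j)-mK\}$, so that
$$Z_j=Z_{j-1}+p^j(v,y_j)-\min\{p^j(v,y_j),\,Z_{j-1}+mK\}.$$
Each $p^j(\cdot,y)$ has expectation at most $\mathrm{Rev}(D_0)$, so $Z_{j-1}$ is integrable. Let $y_j$ run along the sequence from Lemma 4.1. By dominated convergence, the expectation of the minimum tends to zero. We may therefore pick $y_j$ with $\mathbb E[Z_j]\ge\mathbb E[Z_{j-1}]+\lambda/2$.

The seller simulates the fake buyers honestly and follows the protocol until the real buyer's second message arrives. She then privately computes $m+1$ endings. In one, nobody is silent. In ending $j$, all fake buyers other than $j$ are silent. She carries out the most profitable ending.

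The buyer sees a possible honest execution, so the deviation is safe. The seller runs only prescribed algorithms, so it is reasonable. The first ending nets her at least zero, and ending $j$ nets at least the buyer's payment minus $mK$. An expected maximum is at least the maximum of the expectations, so her expected revenue given $v$ is at least $Z_m$. Her expected revenue is thus at least $m\lambda/2$, and $m$ is arbitrary. ∎

## 5 SDRA is Credible for Vanishing Tails

### 5.1 Choosing the Fine

The fine comes from a one-buyer problem. It must make the best of $m$ prices, net of the fine, worth no more than the buyer's virtual surplus over an outside option $c$.

**Definition 5.1.** A number $K\ge0$ is a *deterrent* for $(D_0,c,m)$ if, for all $x_1,\dots,x_m\in[0,\infty]$ and every up-set $U$,
$$\mathbb E\Big[\max_{j:\,x_j\le v}(x_j-K)^+\cdot I(v\notin U)\Big]\le\mathbb E\big[(\psi(v)-c)^+\cdot I(v\notin U)\big].\tag{2}$$
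Here $m\ge1$, and an empty maximum is zero.

Taking $U=\{\psi>c\}$ and letting $x_1$ decrease to $K$ shows that every deterrent satisfies
$$\Pr[v>K\text{ and }\psi(v)\le c]=0.\tag{3}$$

**Lemma 5.2.** If $D_0$ has a vanishing tail, a deterrent exists for all $c\ge 0$ and $m\ge1$. If $D_0$ has finite mean, it can be chosen independently of $m$. If $D_0$ is $\alpha$-strongly regular, $\alpha^{-1/\alpha}(r(D_0)+c)$ is a deterrent for every $m$.

*Proof.* If $D_0$ is bounded, take the top of its support. Otherwise, Lemma 2.2 gives an $a$ with
$$\delta:=\mathbb E[(\psi(v)-c)^+I(v\le a)]>0.$$
Choose $K\ge a$ with $m\sup_{x\ge K}xq(x)\le\delta$. If the mean is finite, instead choose $K\ge a$ with $\mathbb E[(v-K)^+]\le\delta$. In both cases the left side of (2) is at most $\delta$.

The complement of $U$ either lies inside $[0,K]$ or contains $[0,K]$. In the first case the left side of (2) is zero. In the second case the right side is at least $\delta$. The explicit formula is verified in Appendix B. ∎

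We let $f(L,i)$ be the deterrent for $(D_i,c(L,i),|L|)$ given by this lemma.

### 5.2 The Structure of a Deviation

Fix a safe, reasonable deviation, and let $R$ be its revenue net of fines. We may assume that the seller collects all first-round messages at the start. We may also assume that she sends all final messages at the end, since buyers do not answer them.

In step $k=1,\dots,n$, she picks a buyer $i_k$, sends him a list $L_k$, and receives his opening and signature. Let $S_k$ be the set of buyers not picked before step $k$. Let $\mathcal F_k$ consist of her random coins, all first-round messages, and the replies from the earlier steps. Then $\mathcal F_k$ determines $i_k$, $L_k$, and the fake bids in $L_k$. By perfect hiding, given $\mathcal F_k$, the values of the buyers in $S_k$ are independent and have their original distributions.

A buyer *clears* his list if his score is positive and he outranks every fake entry in it. The values with which $i_k$ clears $L_k$ form an up-set $U_k$ determined by $\mathcal F_k$. Let $\tau$ be the first step at which a buyer clears, with $\tau=\infty$ if none does.

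Parts (b) and (c) below adapt the argument by which [FW20] count forwarded commitments.

**Lemma 5.3.** The following hold almost surely.

(a) If some recipient of $L$ clears it, the top-ranked recipient of $L$ receives the item.

(b) If $\tau=k$, every unbounded buyer in $S_k$ is sent $L_k$.

(c) If $\tau\ge k$ and $i_k$ is unbounded, $L_k$ contains the real entry of every unbounded buyer in $S_k$.

*Proof.* (a) That recipient has a positive score, and outranks all fake entries and all other recipients. By Observation 3.3, he is the winner in his own view.

(b) Suppose that, with positive probability, $\tau=k$ and an unbounded buyer is sent $L'\ne L_k$ at some step $k'>k$. This event is determined by $\mathcal F_{k'}$. The list $L'$ has finitely many fake entries, each of finite score. So, by Lemma 2.2, this buyer clears $L'$ with positive conditional probability. By (a), two different buyers are then owed the item, which contradicts safety.

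(c) Given $\mathcal F_k$, buyer $i_k$ clears with positive probability. By (b), every unbounded buyer in $S_k$ is then sent $L_k$. Such a buyer would detect the deviation if his entry were missing or altered. ∎

We bound $R$ using two quantities for each step $k$. Write $i=i_k$, and let $T_k$ be the set of buyers in $S_k$ whose real entries appear in $L_k$.

- **The benchmark price $B_k$.** If $v_i\in U_k$, run Myerson's auction on the fake entries of $L_k$ and the entries of $T_k$, at their true values and in list order. The winner is real, and $B_k$ is his price. If $v_i\notin U_k$, set $B_k=0$.
- **The gain from concealment $G_k$.** Buyer $i$'s *candidate prices* are his reserve $\inf\{\psi_i>0\}$ and, for each other real or fake entry of $L_k$, the infimum of the bids with which he outranks it. There are at most $|L_k|$ candidates, and they are determined by $\mathcal F_k$ and $v_{-i}$. If $i$ wins, his price is one of them. Set
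$$G_k=\max_{\text{candidates }x\le v_i}\big(x-f(L_k,i)\big)^+\cdot I(v_i\notin U_k).$$

**Lemma 5.4.** Almost surely, $R\le\sum_{k=1}^nI(\tau\ge k)(B_k+G_k)$.

*Proof.* A real buyer is valid in his own view and never pays a fine. So $R$ is zero if no real buyer wins. Otherwise it is the winner's price minus the fines he receives.

Suppose $\tau=\infty$ and $i_k$ wins. He does not clear $L_k$, so a fake entry that outranks him is invalid in his view. He receives a fine, and $R\le G_k$.

Now suppose $\tau=k$. By Lemma 5.3(a), the winner $w$ is the top-ranked recipient of $L_k$. He clears $L_k$, so $w\in T_k$. Let $j$ be the winner of the benchmark auction.

*Case $j=w$.* Each entry valid in $w$'s view is fake, belongs to $T_k$, or belongs to a buyer who received $L_k$ before step $k$. A buyer of the last kind did not clear, so he has score zero or is outranked by a fake entry. Every bid with which $w$ wins the benchmark auction therefore wins in his own view as well. Hence $R\le B_k$.

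*Case $j\ne w$.* Since $j$ outranks $w$, he did not receive $L_k$. His entry is invalid in $w$'s view, so $w$ receives a fine. By Lemma 5.3(b), $j$ is bounded. Thus
$$\psi_w(v_w)\le\psi_j(v_j)\le H\le c(L_k,w).$$
Applying (3) conditionally on $\mathcal F_k$ gives $v_w\le f(L_k,w)$ almost surely. The price is at most $v_w$, so $R\le0\le B_k$. ∎

### 5.3 Bounding the Revenue

The next lemma says that the seller's gain at one step, plus the optimal revenue from the buyers who remain, is at most the optimal revenue available before that step.

**Lemma 5.5.** On the event $\tau\ge k$, almost surely,
$$\mathbb E\big[B_k+G_k+\mathrm{Rev}(S_{k+1})\,I(v_{i_k}\notin U_k)\ \big|\ \mathcal F_k\big]\le\mathrm{Rev}(S_k).$$

*Proof.* Condition on $\mathcal F_k$ throughout. Write $i=i_k$, $U=U_k$, $c=c(L_k,i)$ and $\rho=\mathrm{Rev}(S_{k+1})$.

Fix $j\in T_k$ and all values other than $v_j$. Consider the set of $v_j$ for which $v_i\in U$ and $j$ wins the benchmark auction. For $j\ne i$, this set is either empty or his whole winning set. For $j=i$, it is his whole winning set, because winning implies clearing. Whenever it is nonempty, it is an up-set whose infimum is his price. Applying Lemma 2.2 and summing over $j$ gives
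$$\mathbb E[B_k]\le\mathbb E[\Psi(S_k)\,I(v_i\in U)].\tag{4}$$

Fixing $v_{-i}$ fixes the candidate prices, so (2) gives
$$\mathbb E[G_k]\le\mathbb E[(\psi_i(v_i)-c)^+I(v_i\notin U)].$$
We claim that $(\psi_i(v_i)-c)^+\le(\psi_i(v_i)-\rho)^+$. If $i$ is bounded, the left side is zero because $\psi_i(v_i)\le H\le c$. If $i$ is unbounded, Lemma 5.3(c) puts every unbounded buyer of $S_{k+1}$ in $L_k$ with his true label. The other buyers of $S_{k+1}$ have scores at most $H$. Hence $\rho\le c$, and the claim follows. Therefore
$$\begin{aligned}
\mathbb E[G_k+\rho\, I(v_i\notin U)]&\le\mathbb E[\max\{\psi_i(v_i),\rho\}\,I(v_i\notin U)]\\
&\le\mathbb E[\Psi(S_k)\,I(v_i\notin U)].
\end{aligned}\tag{5}$$
The second line is Jensen's inequality, since $\Psi(S_{k+1})$ has mean $\rho$ and is independent of $v_i$. Adding (4) and (5) proves the lemma. ∎

*Proof of Theorem 3.4.* Observation 3.2 gives optimality and strategyproofness, and Lemma 5.2 gives items 1–3. For credibility, let $a_k=\mathbb E[I(\tau\ge k)\,\mathrm{Rev}(S_k)]$. Then $a_1=\mathrm{Rev}(D)$ and $a_{n+1}=0$. Lemmas 5.4 and 5.5 give
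$$\mathbb E[R]\le\sum_{k=1}^n\mathbb E[I(\tau\ge k)(B_k+G_k)]\le\sum_{k=1}^n(a_k-a_{k+1})=\mathrm{Rev}(D).\qquad∎$$

## 6 Extensions and Limitations

### 6.1 A Seller Who Can Dismiss Buyers

Lemma 5.3(b,c) uses two features of the model of [FW20]: every buyer must be answered, and the seller accepts no risk of detection. For i.i.d. or strongly regular values, a public bound on the revenue makes those two parts unnecessary.

**Proposition 6.1.** Suppose the seller may dismiss any buyer at no cost instead of sending him a list. Let $c\ge\mathrm{Rev}(D)$. Then $\mathrm{SDRA}(f)$ is credible in each of these cases, for bounded or unbounded buyers:

(i) all $D_i$ equal one $D_0$ with a vanishing tail, and $f(L,i)$ is a deterrent for $(D_0,c,|L|)$;

(ii) all $D_i$ are $\alpha$-strongly regular, and $f(L,i)=\alpha^{-1/\alpha}(r(D_i)+c)$.

*Proof.* Treat a dismissal as a step with $U_k=\emptyset$ and $B_k=G_k=0$. Lemma 5.3(a) is unchanged. Lemma 5.5 holds because $\rho\le c$ by assumption. Only the case $j\ne w$ of Lemma 5.4 needs a new argument.

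In case (i), every winning bid of $j$ in the benchmark auction has score at least $\psi(v_w)$. So $R\le\ell(v_w)\le B_\tau$.

In case (ii), let $\sigma$ be the first step after $\tau$ at which a buyer of $T_\tau$ is not sent $L_\tau$. Set $\sigma=\infty$ if there is no such step or if $\tau=\infty$. When $\sigma=\infty$, the case $j\ne w$ cannot occur. When $\sigma<\infty$, the winner $w$ receives a fine of at least $r(D_w)+c/\alpha$. If $j=w$, this gives $R\le B_\tau-c/\alpha$. If $j\ne w$, then $j\in S_\sigma$, and (1) gives
$$R\le v_w-r(D_w)-c/\alpha\le(\Psi(S_\sigma)-c)/\alpha .$$
So Lemma 5.4 holds with the extra term $I(\sigma<\infty)(\Psi(S_\sigma)-c)/\alpha$. The event $\sigma=k$ is determined by $\mathcal F_k$, and $\mathbb E[\Psi(S_k)\mid\mathcal F_k]\le c$. The extra term therefore has nonpositive expectation. ∎

### 6.2 Fines That Ignore the Competition

Part (a) of Theorem 3.6 follows the MHR proof of [FW20], with $\kappa$ in place of the reserve. Parts (b) and (c) give converses that hold for arbitrary protocols.

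*Proof of Theorem 3.6.* (a) Let $C_i$ be the event that buyer $i$ has a positive score and outranks every other real or fake entry of his list. On $C_i$ he must win, so these events are almost surely disjoint. Condition on $v_{-i}$ and on the seller's information when she sends his list. Then $C_i$ is an up-set in $v_i$, and on $C_i$ he pays at most its infimum. Lemma 2.2 gives $\mathbb E[R\,I(C_i)]\le\mathbb E[\psi_i(v_i)I(C_i)]$.

If no $C_i$ occurs, any winner $w$ receives a fine, so $R\le\ell_w(v_w)-\kappa(D_w)\le\psi_w(v_w)$ almost surely. Altogether, $\mathbb E[R]\le\mathbb E[\Psi([n])]=\mathrm{Rev}(D)$.

For (b) and (c), fix $0\le K<\kappa(D_0)$. We first find $b\le b'$ in the support whose scores $t=\psi(b)>0$ and $t'=\psi(b')$ satisfy
$$\mu:=\Pr[t\le\psi(v)\le t']>0,\qquad\eta:=\ell(b)-t'-K>0.$$
For some $\delta>0$, the set $\{\psi>0,\ \ell-\psi>K+\delta\}$ has positive probability. So does its intersection with some slice $\{j\delta\le\psi<(j+1)\delta\}$. Take a compact subset of this intersection that lies in the support and has positive probability. Its minimum and maximum serve as $b$ and $b'$.

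In the deviations below, the seller simulates fake buyers honestly. She tells the cases apart by privately computing endings, as in Section 4.

(b) Suppose $K(D_0^{n+1})\le K$. The seller places a fake buyer with bid $b'$ ahead of $n$ real buyers. Write $\Psi=\Psi([n])$. If $\Psi>t'$, she lets everyone finish. By the equality in Lemma 2.2, this event contributes $\mathbb E[\Psi\, I(\Psi>t')]$ to her revenue. Otherwise she silences the fake buyer.

Given $\Psi\le t'$, two real buyers have scores at least $t$ with probability $1-o(1)$ as $n\to\infty$. The price is then at least $\ell(b)$. Her expected revenue given $\Psi\le t'$ is thus at least $(1-o(1))\ell(b)-K$, which exceeds $t'\ge\Psi$ for large $n$. She then earns more than $\mathbb E[\Psi]$. So credibility forces $K(D_0^{n+1})>K$ for all large $n$.

(c) Sufficiency follows from Theorem 3.4 with $H=0$ and from part (a). For necessity, suppose $\mathcal C$ contains a bounded distribution and also some $D_0$ with $\kappa(D_0)=\infty$. Take $K=K(D_0^3)$ above.

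The instance has buyer 1 drawn from $D_0$, and $m$ buyers drawn from the bounded distribution, scaled so that its support has top $t$. Honesty earns at most $\mathbb E[\max\{\psi(v_1),t\}]$. The $m$ buyers alone yield revenue $t-o(1)$ as $m\to\infty$, as posting a price just below $t$ shows.

The seller deals with buyer 1 first. She places him between two fake buyers labeled $D_0$, with bid $b'$ before him and bid $b$ after him.

- If $\psi(v_1)>t'$, everyone finishes and buyer 1 wins.
- If $t\le\psi(v_1)\le t'$, she silences the first fake buyer. Buyer 1 wins, and she nets at least $\ell(b)-K=t'+\eta$.
- If $\psi(v_1)<t$, everyone finishes and buyer 1 loses.

In the last case she runs an honest auction among the $m$ other buyers. In the first two cases she heads their auction with a fake buyer labeled $D_0$ who bids $b$. He has score $t$, so they all lose.

This deviation is safe and reasonable. By Lemma 2.2, it earns at least $\mathbb E[\max\{\psi(v_1),t\}]+\mu\eta-o(1)$, which beats honesty for large $m$. ∎

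### 6.3 The Order of the Fine for Pareto Buyers

*Proof of Proposition 3.7.* Here $r(D_0)=1$ and $\psi(v)=\alpha v$ on the support. In Myerson's auction with $n$ buyers, each wins with probability $1/n$. Since $q(n^{1-\alpha})=1/n$,
$$\mathrm{Rev}(D_0^n)\le n\,\mathbb E[\psi(v)I(v\ge n^{1-\alpha})]=n^{1-\alpha}.$$
This gives the upper bound.

For the lower bound, note that virtual values are positive and strictly increasing. So any optimal mechanism with at least two buyers agrees with the second-price auction at almost every profile, in both allocation and expected payments.

The seller adds one fake buyer with value $M$ and silences him exactly when he would win. For almost every $M$, the comparison with honesty is as follows. She loses at most $K(D_0^{n+1})$ when all real values are below $M$, and loses nothing otherwise. For $M>M':=(n/2)^{1-\alpha}$, she gains at least $M-M'$ when one real value exceeds $M$ and the rest are below $M'$. Letting $M\to n^{1-\alpha}$, credibility requires
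$$K(D_0^{n+1})\ge(1-2^{\alpha-1})\,n^{1-\alpha}\,(1-2/n)^{n-1}.$$
The last factor is at least $1/9$ for $n\ge3$. ∎

## Appendix A: Facts about Scores

*Proof of Lemma 2.2.* Let $\pi(t)=\sup_{p\ge t}(p-t)q(p)$. Below the top of the support, this supremum is positive. It is attained because $q$ is upper semicontinuous and the tail vanishes. So $p(t)$ exists and $p(t)>t$, which gives $\psi(b)\le b$. Monotonicity of $\psi$ is immediate from its definition.

For $t<t'$ below the top of the support, adding the two optimality conditions gives $q(p(t))\ge q(p(t'))>0$. If $p(t)>p(t')$, then $p(t)$ would be strictly better than $p(t')$ at cost $t'$. So $p$ is nondecreasing.

The function $\pi$ is convex and $1$-Lipschitz, and tends to zero. It has $-q(p(t))$ as a subgradient at $t$, where $q(\infty)=0$. Hence
$$\pi(t)=\int_t^\infty q(p(s))\,ds=\mathbb E[(\psi(v)-t)^+].$$
If $D_0$ is unbounded, then $\pi(t)>0$, so $\Pr[\psi(v)>t]>0$.

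Let $U$ be a nonempty up-set with infimum $\theta$ and probability $u$. Take any $t\ge0$ such that $\psi\ge t$ on $U$ and $\psi\le t$ off $U$. For example, $t=\inf_U\psi$ works. Then
$$\mathbb E[\psi(v)I(v\in U)]=tu+\pi(t)\ge tu+(\theta-t)u=\theta u.$$

For the equality cases, observe that
$$\{\psi>t\}=\bigcup_{s>t}[p(s),\infty),\qquad\{\psi\ge t\}=\bigcap_{0\le s<t}[p(s),\infty).$$
In the identity $\pi(s)=(p(s)-s)q(p(s))$, let $s\downarrow t$ in the first case and $s\uparrow t$ in the second. Then $p(s)\to\theta$ and $q(p(s))\to u$, so $\pi(t)=(\theta-t)u$. ∎

## Appendix B: The Fine for $\alpha$-Strongly Regular Distributions

*Proof of the last part of Lemma 5.2.* Let $r=r(D_0)$, $a=r+c/\alpha$, and $K=\alpha^{-1/\alpha}(r+c)\ge a$. The maximum in (2) is at most $(v-K)^+$. By (1), $(\psi(v)-c)^+\ge\alpha(v-a)^+$. So it suffices to show that $\mathbb E[\Delta(v)I(v\notin U)]\ge0$ for every up-set $U$, where
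$$\Delta(v)=\alpha(v-a)^+-(v-K)^+.$$

If $\alpha=1$, then $\Delta=0$, so let $\alpha<1$. The function $\Delta$ is nonnegative up to some point and nonpositive after it. If the complement of $U$ ends before that point, the claim is clear. Otherwise, $\mathbb E[\Delta(v)I(v\notin U)]\ge\mathbb E[\Delta(v)]$. It remains to prove $J(K)\le\alpha J(a)$, where $J(x)=\mathbb E[(v-x)^+]$.

For $x\ge r$, Myerson's identity and (1) give
$$xq(x)=\mathbb E[\varphi(v)I(v\ge x)]\ge\alpha J(x)+\alpha(x-r)q(x).$$
Thus $\alpha J(x)\le g(x)q(x)$, where $g(x)=(1-\alpha)x+\alpha r$. Put $s=(1-\alpha)/\alpha$. Since $J'=-q$, it follows that $J(x)g(x)^{1/s}$ is nonincreasing on $[r,\infty)$. So $J(K)\le\alpha J(a)$ follows once we show $g(K)\ge\beta g(a)$, where $\beta=\alpha^{-s}=(1+s)^s$.

We have $g(a)=r+sc$ and $g(K)=\beta s(r+c)+\alpha r$. Therefore
$$g(K)-\beta g(a)=\alpha r\big(1-\beta(1-s^2)\big)\ge0,$$
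because $\beta\le e^{s^2}$ and $1-s^2\le e^{-s^2}$. ∎
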